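\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\del}[1]{\langle -{#1}\rangle}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\On}{\mathsf{O}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\MLSR}{\ensuremath{\mathsf{MLSR}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\sB}{\ensuremath{\mathbf{B}}}
\newcommand{\sG}{\ensuremath{\mathbf{G}}}
\newcommand{\sP}{\ensuremath{\mathbf{P}}}

\title{A Pure Axiomatization of Stepwise Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

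\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Van Benthem, Mierzewski and Zaffora Blando axiomatized the modal logic of stepwise removal (\MLSR) by adding nominals and public announcements to its language, and asked whether these additions can be avoided. We give a finite, strongly complete Hilbert system in the original language, in which no rule has a side condition. Apart from modus ponens and monotonicity, it has a single rule. We then show that an extra rule is necessary: over the standard modal rules, \MLSR{} is not finitely axiomatizable, nor even axiomatizable by schemata of bounded modal depth. The same holds for sabotage modal logic.
\end{abstract}

\section{Removal and naming}

A modality that deletes an arbitrary object makes a choice on which the rest of the evaluation depends. A proof has to keep track of such choices, and this is difficult in a language with no names for the objects chosen. This paper determines what is needed to do so for the logic of point deletion.

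\medskip
\noindent\textbf{The logic \MLSR.} The modal logic of stepwise removal was introduced by \citet{BMZ}. It adds to basic modal logic a binary modality, read in a relational model $\M=(W,R,V)$ as follows:
\[
\M,s\models\del{\alpha}\psi\quad\text{iff}\quad \M,t\models\alpha\text{ and }\M-\{t\},s\models\psi\text{ for some }t\neq s.
\]
Here $\M-X$ is the restriction of $\M$ to $W\setminus X$. The logic is a companion to sabotage modal logic, which deletes links \citep{vB,AvBG}.

\medskip
\noindent\textbf{Hybrid axiomatizations.} The completeness theorem of \citet[Theorem 4.1]{BMZ} concerns a larger language, with nominals and public announcements. Three rules of that system require a nominal to be fresh. The authors observe that the announcements needed for naming a deleted point can be expressed with nominals, and they leave the existence of a pure axiomatization open. In later work, \citet{HSML} axiomatized sabotage logic with nominals and related it to point removal. To our knowledge, it has remained open whether either logic is finitely axiomatizable in its own language.

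\medskip
\noindent\textbf{Three formats.} A finite axiomatization may be asked to meet one of three increasingly strict standards.
\begin{enumerate}
\item[(1)] Its rules may require a proposition letter to be fresh, as in \citep{Gabbay,Venema}.
\item[(2)] Its rules are schemata without side conditions, that is, \emph{orthodox} rules in the terminology of \citet{BtC}.
\item[(3)] It has only the standard rules of normal modal logic.
\end{enumerate}
In each format we allow axioms that are stated for proposition letters only, because the validities of \MLSR{} are not closed under uniform substitution. We settle all three cases. The logic has a finite axiomatization of type (2), and hence of type (1), but none of type (3).

The step from (1) to (2) rests on the following observation. After two points are suitably attached to a model, the old domain and any chosen subset of it are defined by two fixed formulas without proposition letters. The second formula can do the work of a fresh letter, and repeating the construction supplies as many as a proof needs.

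\medskip
\noindent\textbf{Outline of the paper.} The two-point construction is described in \S\ref{sec:basics}, and the proof system in \S\ref{sec:ax}. Completeness is proved in \S\ref{sec:comp} (Theorem \ref{thm:main}). In \S\ref{sec:nonfin} we show that the extra rule of the system cannot be replaced by axioms of bounded depth, even with the help of finitely many rules that are sound model by model (Theorem \ref{thm:nonfin}). In \S\ref{sec:sab} we extend this negative result to sabotage logic.

\section{Names and padded models}\label{sec:basics}

\begin{defn}
The formulas of \MLSR{} are given by
\[
\varphi::=p\mid\top\mid\neg\varphi\mid(\varphi\vee\varphi)\mid\Diamond\varphi\mid\del{\varphi}\varphi,
\]
where $p$ ranges over a countably infinite set of proposition letters. The other Boolean connectives and $\Box$ are the usual abbreviations, and $[-\alpha]\psi$ is $\neg\del{\alpha}\neg\psi$.
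\end{defn}

\paragraph{Definable operators.} We use the abbreviations
\begin{gather*}
\D\alpha:=\del{\alpha}\top,\qquad \E\alpha:=\alpha\vee\D\alpha,\qquad \Un\alpha:=\neg\E\neg\alpha,\qquad \On\alpha:=\alpha\wedge\neg\D\alpha,\\
\ominus_\alpha\psi:=\del{\On\alpha}\psi,\qquad
\St(\gamma,\alpha):=(\del{\gamma}\alpha\to\alpha)\wedge(\del{\gamma}\neg\alpha\to\neg\alpha).
\end{gather*}
The first three are the difference modality and the two global modalities. The formula $\On\alpha$ says that $\alpha$ holds here and nowhere else. Its use in place of a nominal is familiar from \citep{dR,GG}. The formula $\ominus_\alpha\psi$ says that there is exactly one $\alpha$-point, that it is not the current point, and that $\psi$ holds after its removal. Finally, $\St(\gamma,\alpha)$ says that the current truth value of $\alpha$ is \emph{stable} under the removal of any other point satisfying $\gamma$.

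\paragraph{Padding.} A point \emph{sees} its $R$-successors, and a \emph{dead end} is a point without successors.

\begin{defn}
A model is \emph{padded} if it has distinct points $y,z$ such that $z$ is a dead end, $y$ sees itself and nothing else, and all remaining points see $z$. The remaining points form the \emph{core}. A core point is \emph{marked} if it sees $y$.
\end{defn}

Every model is the core of a padded model, and the set of marked points can be chosen freely. Removing a core point from a padded model leaves a padded model with the same $y$ and $z$. Now put $\zeta:=\Box\bot$ and $\eta:=\neg\zeta\wedge\neg\Diamond\zeta$, and define
\[
\nabla\varphi:=\Un(\eta\to\Box\eta)\wedge\ominus_\eta{\ominus_\zeta}\varphi,
\qquad\qquad
\nu:=\nabla\top\wedge\Diamond\eta .
\]

\begin{fact}\label{fact:pad}
$\K,s\models\nabla\varphi$ iff $\K$ is padded, $s$ is a core point, and $\K-\{y,z\},s\models\varphi$. Moreover, $\K,s\models\nu$ iff $\K$ is padded and $s$ is marked.
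\end{fact}

\begin{proof}
In a padded model, $\zeta$ holds exactly at $z$ and $\eta$ exactly at $y$, and $z$ is still the only dead end after $y$ is removed. So both equivalences hold in padded models. It remains to show that $\K$ is padded whenever $\K,s\models\nabla\top$. In that case there is exactly one $\eta$-point $y$. It is not a dead end and sees only $\eta$-points, so it sees exactly itself. Every other point is a dead end or sees one, so $\K$ and $\K-\{y\}$ have the same dead ends. Hence $\K$ has exactly one dead end $z$, and all points other than $y,z$ see it.
\end{proof}

Thus $\nabla\varphi$ is independent of the marking, whatever $\varphi$ may be. The formulas $\nu$, $\nabla\nu$, $\nabla\nabla\nu,\dots$ will behave like the nameless variables of \citet{dB}, with $\nabla$ as the shift operation.

\section{Axiomatization}\label{sec:ax}

\begin{defn}
The system \sP{} consists of the axioms and rules in Figure \ref{fig:P}. The \emph{base system} \sB{} is \sP{} without \emph{(S1)}, \emph{(S2)} and the Shift Rule.
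\end{defn}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}\textbf{The System \sP}\end{center}
\begin{itemize}
\item A finite set of schemata for classical propositional logic, with modus ponens.
\item For each operator $f$ of the form $\Diamond(\cdot)$, $\del{(\cdot)}\chi$ or $\del{\chi}(\cdot)$:
\[
\neg f\bot,\qquad f(\varphi\vee\psi)\to f\varphi\vee f\psi,\qquad
\frac{\varphi\to\psi}{f\varphi\to f\psi}\ \ (\textbf{Monotonicity})
\]
\item Difference axioms:

\smallskip
\begin{tabular}{ll}
(D1)& $\varphi\wedge\D\psi\to\D(\psi\wedge\D\varphi)$\\
(D2)& $\D\D\varphi\to\E\varphi$\\
(D3)& $\Diamond\varphi\to\E\varphi$
\end{tabular}
\item Removal axioms, for letters $p$ and $\heartsuit\in\{\Diamond,\D\}$:

\smallskip
\begin{tabular}{ll}
(R1)& $\St(\top,p)$\\
(R2)& $\ominus_\alpha\neg\varphi\to\neg{\ominus_\alpha}\varphi$\\
(R3)& $\ominus_\alpha\heartsuit\varphi\leftrightarrow({\ominus_\alpha}\top\wedge\heartsuit{\ominus_\alpha}\varphi)$\\
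(R4)& $\Un\,\St(\ominus_\alpha\beta,\alpha)\to\big({\ominus_\alpha}\del{\beta}\varphi\leftrightarrow\del{\ominus_\alpha\beta}{\ominus_\alpha}\varphi\big)$
\end{tabular}
\item Shift axioms and rule:

\smallskip
\begin{tabular}{ll}
(S1)& $\St(\nabla\top,\nabla\top)\wedge\St(\nabla\top,\nu)$\\
(S2)& $\nabla\del{\beta}\varphi\leftrightarrow\del{\nabla\beta}\nabla\varphi$
\end{tabular}
\[
\frac{\nabla\sigma\to\Box(\On\nu\to\nabla\chi)\wedge[-(\On\nu\wedge\nabla\alpha)]\nabla\psi}
{\sigma\to\Box\chi\wedge[-\alpha]\psi}\ \ (\textbf{Shift Rule})
\]
\end{itemize}
\smallskip
\end{minipage}}
\caption{A finite proof system for \MLSR. The formula $\nu$ is fixed; all other Greek letters range over arbitrary formulas.}\label{fig:P}
\end{figure}

The second group in the figure makes both modalities normal. It could equally be presented with $\mathsf K$ axioms and necessitation, and it yields replacement of provable equivalents. Axioms (D1)--(D3) are a form of the usual logic of difference \citep{dR}. They make $\Un$ an $\mathsf{S5}$ modality, with $\Un\varphi\to\Box\varphi$ provable. The removal axioms are modeled on the recursion axioms for public announcement \citep{Plaza}, whose relevance to the deletion of a named object was shown in \citep{BMZ,HSML}.

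\begin{fact}\label{fact:sound}
Every theorem of \sP{} is valid.
\end{fact}

\begin{proof}
We check (R4) and the last group; the rest is immediate. If $\alpha$ does not hold at exactly one point of $\M$, both sides of the equivalence in (R4) are false. Otherwise, let $u$ be that point and assume the antecedent. For each $t\ne u$ with $\M-\{u\},t\models\beta$, the point $u$ is then also the only $\alpha$-point of $\M-\{t\}$. So, at a point $s$, both sides say that $s\neq u$ and that some $t\notin\{s,u\}$ satisfies $\M-\{u\},t\models\beta$ and $\M-\{t,u\},s\models\varphi$.

Axioms (S1) and (S2) follow from Fact \ref{fact:pad}, as the removal of a core point preserves the padding.

Suppose that the conclusion of the Shift Rule fails at $(\M,s)$. Then $\sigma$ holds there, and for some point $t$, either (i) $s$ sees $t$ and $\M,t\not\models\chi$, or (ii) $t\neq s$, $\M,t\models\alpha$ and $\M-\{t\},s\not\models\psi$. Let $\K$ be a padded model with core $\M$ in which only $t$ is marked. In $\K$, the formula $\nabla\sigma$ holds at $s$ and $\On\nu$ holds at $t$. In case (i), $\nabla\chi$ fails at $t$. In case (ii), $\nabla\alpha$ holds at $t$ and $\nabla\psi$ fails at $(\K-\{t\},s)$. So the premise fails at $(\K,s)$.
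\end{proof}

We write $\varphi\equiv\psi$ when $\varphi\leftrightarrow\psi$ is provable in the system under discussion.

\begin{lem}[Recursion Lemma]\label{lem:rec}
Let $F={\ominus_{\alpha_1}}\cdots{\ominus_{\alpha_k}}$, with $k\geq0$. In \sB:
\begin{itemize}
\item[\emph{(a)}] $F$ commutes with $\vee$ and $\wedge$, and $F\neg\varphi\equiv F\top\wedge\neg F\varphi$;
\item[\emph{(b)}] $F\heartsuit\varphi\equiv F\top\wedge\heartsuit F\varphi$ for $\heartsuit\in\{\Diamond,\D\}$;
\item[\emph{(c)}] if all $\alpha_i$ are letters, then $Fp\equiv F\top\wedge p$ and $F\del{\beta}\varphi\equiv\del{F\beta}F\varphi$.
\end{itemize}
Items \emph{(a)} and \emph{(b)} also hold with $\nabla$ in place of $F$.
\end{lem}

\begin{proof}
The operator $F$ is a normal diamond, and repeated use of (R2) gives $F\neg\varphi\to\neg F\varphi$. These two facts yield (a). Items (b) and (c) are trivial for $k=0$. For the inductive step, write $F=\ominus_\alpha G$. By (a) and (R3),
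\[
F\heartsuit\varphi\equiv{\ominus_\alpha}(G\top\wedge\heartsuit G\varphi)\equiv F\top\wedge{\ominus_\alpha}\top\wedge\heartsuit F\varphi\equiv F\top\wedge\heartsuit F\varphi .
\]
Axiom (R1) gives $\ominus_\alpha p\equiv{\ominus_\alpha}\top\wedge p$, so $Fp\equiv{\ominus_\alpha}(G\top\wedge p)\equiv F\top\wedge p$. When $\alpha$ is a letter, (R1) also proves the antecedent of (R4), so $F\del{\beta}\varphi\equiv{\ominus_\alpha}\del{G\beta}G\varphi\equiv\del{F\beta}F\varphi$.

The assertion about $\nabla$ follows from the case $F={\ominus_\eta}{\ominus_\zeta}$, since $\Un\theta\to\neg\heartsuit\neg\Un\theta$ is provable for every $\theta$.
\end{proof}

\section{Completeness}\label{sec:comp}

\begin{thm}\label{thm:main}
The system \sP{} is sound and strongly complete for \MLSR: a formula $\varphi$ holds in all pointed models of a set $\Sigma$ iff \sP{} proves $\bigwedge\Sigma_0\to\varphi$ for some finite $\Sigma_0\subseteq\Sigma$.
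\end{thm}

The logic is compact, since it translates into first-order logic \citep[\S2]{BMZ}. In view of Fact \ref{fact:sound}, it therefore suffices to derive every valid formula. We pass through an auxiliary system \sG, which is \sB{} with the rule
\[
\frac{\sigma\to\Box(\On q\to\chi)\wedge[-(\On q\wedge\alpha)]\psi}{\sigma\to\Box\chi\wedge[-\alpha]\psi}\quad(\textbf{Gen}),
\]
where the letter $q$ does not occur in the conclusion. We first prove that \sG{} is complete, and then translate its proofs into \sP.

\subsection{Completeness with fresh letters}

\begin{prop}\label{prop:G}
Every \sG-consistent formula $\varphi_0$ is satisfiable.
\end{prop}

The proof is a Henkin construction. The idea of proving the Truth Lemma for all finite sequences of updates at once is taken from \citet{BMZ}.

For a letter $q$, the \emph{$q$-witness} of $\Diamond\chi$ is $\Diamond(\On q\wedge\chi)$, and that of $\del{\alpha}\psi$ is $\del{(\On q\wedge\alpha)}\psi$. We write $\theta[q]$ for the $q$-witness of a formula $\theta$ of either form. A maximal \sG-consistent set (MCS) $\Gamma$ is \emph{witnessed} if, for all such $\theta$ and all $\sigma$, whenever $\E(\sigma\wedge\theta)\in\Gamma$ there is a $q$ with $\E(\sigma\wedge\theta[q])\in\Gamma$.

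\begin{lem}[Lindenbaum Lemma]
The formula $\varphi_0$ belongs to a witnessed MCS.
\end{lem}

\begin{proof}
Start from $\{\varphi_0\}$ and go through all formulas, adding each one when this is consistent. After adding $\E(\sigma\wedge\theta)$, also add $\E(\sigma\wedge\theta[q])$ for a letter $q$ that does not occur in the finite set built so far. Let $\gamma$ be the conjunction of that set. If the addition were inconsistent, $\mathsf{S5}$ reasoning would give $\vdash\E\gamma\wedge\sigma\to\neg\theta[q]$. An application of Gen, with $\top$ under the unused box, gives $\vdash\E\gamma\wedge\sigma\to\neg\theta$. Hence $\vdash\gamma\to\neg\E(\sigma\wedge\theta)$, contradicting the consistency of $\gamma$.
\end{proof}

Fix such a set $\Gamma$, and let $R_\Diamond$ and $R_\D$ be the canonical relations on MCSs for the normal diamonds $\Diamond$ and $\D$ \citep{BRV}. By (D1)--(D3), the union of $R_\D$ with the identity is an equivalence relation containing $R_\Diamond$. Let $C$ be the class of $\Gamma$. For $w\in C$, we have $\E\varphi\in w$ iff some member of $C$ contains $\varphi$.

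If $\D\top\notin\Gamma$, then $C=\{\Gamma\}$. In this case no formula $\del{\alpha}\psi$ belongs to $\Gamma$, and none is true in the canonical model restricted to $\{\Gamma\}$. The ordinary truth lemma then shows that this one-point model satisfies $\varphi_0$. So assume that $\D\top\in\Gamma$.

Say that a letter $q$ \emph{names} $v\in C$ if $\On q\in v$. Since $\D q\notin v$, the set $v$ is then the only member of $C$ containing $q$, and
\begin{equation}\label{eq:irr}
wR_\D v\quad\text{iff}\quad w\neq v\qquad\text{for all }w\in C.
\end{equation}
Let $\M=(W,R,V)$, where $W$ is the set of named members of $C$, the relation $R$ is the restriction of $R_\Diamond$, and $V(p)=\{w\in W\mid p\in w\}$.

\begin{lem}[Existence Lemma]\label{lem:ex}
Some member of $W$ contains $\varphi_0$. For every $w\in W$:
\begin{itemize}
\item[\emph{(a)}] $\Diamond\chi\in w$ iff $\chi\in v$ for some $v\in W$ with $wRv$;
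\item[\emph{(b)}] $\del{\alpha}\psi\in w$ iff there are $v\in W$ and a name $q$ of $v$ with $\alpha\in v$ and $\ominus_q\psi\in w$.
\end{itemize}
\end{lem}

\begin{proof}
By (D1), $\E(\top\wedge\D\varphi_0)\in\Gamma$. Hence $\E(\top\wedge\D(\On q\wedge\varphi_0))\in\Gamma$ for some $q$, which gives the first assertion.

Let $r$ name $w$, and suppose that $\theta\in w$, where $\theta$ is $\Diamond\chi$ or $\del{\alpha}\psi$. Then $\E(r\wedge\theta)\in\Gamma$, so $\E(r\wedge\theta[q])\in\Gamma$ for some $q$, and so $\theta[q]\in w$. This gives the forward direction of (a). It also gives that of (b), since $\del{(\On q\wedge\alpha)}\psi$ implies both $\D(\On q\wedge\alpha)$ and $\ominus_q\psi$. The converse in (a) holds by the definition of $R$. For the converse in (b), normality gives
\[
\vdash{\ominus_q}\psi\to\del{\alpha}\psi\vee\D(\On q\wedge\neg\alpha),
\]
and no member of $C$ contains $\On q\wedge\neg\alpha$.
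\end{proof}

\begin{lem}[Truth Lemma]
Let $q_1,\dots,q_k$ name pairwise distinct points $v_1,\dots,v_k$ of $W$. Put $X=\{v_1,\dots,v_k\}$ and $F={\ominus_{q_1}}\cdots{\ominus_{q_k}}$. For all $w\in W$ and all $\varphi$,
\[
F\varphi\in w\quad\text{iff}\quad w\notin X\text{ and }\M-X,w\models\varphi .
\]
\end{lem}

\begin{proof}
We first show by induction on $k$ that $F\top\in w$ iff $w\notin X$. This is trivial for $k=0$. Otherwise, write $F=G{\ominus_q}$ with $q=q_k$. The Recursion Lemma gives
\[
G\On q\equiv Gq\wedge\neg\D Gq\equiv\On(G\top\wedge q),
\qquad\text{and so}\qquad
F\top=G\D\On q\equiv G\top\wedge\D\On(G\top\wedge q).
\]
By the inductive hypothesis, $G\top\in v_k$. Hence $\On(G\top\wedge q)$ belongs to $v_k$ and to no other member of $C$. By \eqref{eq:irr}, $F\top\in w$ iff $G\top\in w$ and $w\neq v_k$, as required.

Since $F\varphi$ implies $F\top$, the lemma holds when $w\in X$. For $w\notin X$, we use induction on $\varphi$, for all lists of names simultaneously. Letters and Boolean connectives are handled by the Recursion Lemma and the fact that $F\top\in w$. In the same way, $F\Diamond\chi\in w$ iff $\Diamond F\chi\in w$. By Lemma \ref{lem:ex}(a) and the inductive hypothesis, this means that $w$ sees some $v\notin X$ with $\M-X,v\models\chi$.

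Finally, by Lemmas \ref{lem:rec}(c) and \ref{lem:ex}(b), $F\del{\beta}\psi\in w$ iff there are $v\in W$ and a name $q$ of $v$ such that
\[
F\beta\in v\qquad\text{and}\qquad{\ominus_q}F\psi\in w.
\]
By the inductive hypothesis, the first condition says that $v\notin X$ and $\M-X,v\models\beta$. When it holds, $q,q_1,\dots,q_k$ name distinct points, so the second condition says that $w\neq v$ and $\M-(X\cup\{v\}),w\models\psi$. This is the truth condition for $\del{\beta}\psi$ at $(\M-X,w)$.
\end{proof}

The case $k=0$ shows that $\M$ satisfies $\varphi_0$, which proves Proposition \ref{prop:G}.

\subsection{Eliminating the fresh letters}

In this subsection, $\vdash$ and $\equiv$ refer to \sP.

\begin{defn}
An \emph{interpretation} $I$ consists of a \emph{domain formula} $\mu$ and a formula $p^I$ for each letter $p$, such that $\vdash\St(\mu,\mu)$ and $\vdash\St(\mu,p^I)$. The map $\varphi\mapsto\varphi^I$ fixes $\top$, commutes with $\neg$ and $\vee$, and satisfies
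\[
(\Diamond\varphi)^I=\Diamond\widehat\varphi,\qquad(\del{\alpha}\psi)^I=\del{\widehat\alpha}\psi^I,\qquad\text{where }\widehat\varphi:=\mu\wedge\varphi^I .
\]
\end{defn}

By normality, stable formulas can be moved across a removal:
\begin{equation}\label{eq:st}
\text{if }\vdash\gamma\to\mu\text{ and }\vdash\St(\mu,\pi),\text{ then }\del{\gamma}(\pi\wedge\psi)\equiv\pi\wedge\del{\gamma}\psi .
\end{equation}
This holds for any formulas $\mu,\pi$. By (S1), it applies in particular to $\mu=\pi=\nabla\top$.

\begin{lem}[Shift Lemma]\label{lem:shift}
Let $I$ be an interpretation with domain formula $\mu$, and let $q$ be a letter. Define $J$ by the domain formula $\nabla\mu$, with $q^J=\nu$ and $p^J=\nabla p^I$ for $p\neq q$. Then $J$ is an interpretation, and for every $\theta$ not containing $q$,
\[
\nabla\top\wedge\theta^J\equiv\nabla\theta^I .
\]
\end{lem}

\begin{proof}
Axiom (S1) gives $\St(\nabla\mu,\nu)$. Let $\pi$ be $\mu$ or some $p^I$. By (S2), $\del{\nabla\mu}\nabla\pi$ is equivalent to $\nabla\del{\mu}\pi$, which implies $\nabla\pi$. By \eqref{eq:st}, Lemma \ref{lem:rec}(a) and (S2),
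\[
\nabla\top\wedge\del{\nabla\mu}\neg\nabla\pi\equiv\del{\nabla\mu}\nabla\neg\pi\equiv\nabla\del{\mu}\neg\pi .
\]
The last formula implies $\nabla\neg\pi$, and hence $\neg\nabla\pi$. As $\neg\nabla\top$ also implies $\neg\nabla\pi$, we obtain $\St(\nabla\mu,\nabla\pi)$. So $J$ is an interpretation.

The equivalence is proved by induction on $\theta$, with hats referring to $I$. The atomic cases are trivial, and the Boolean cases follow from Lemma \ref{lem:rec}(a). Note that the equivalence for $\varphi$ implies $\nabla\mu\wedge\varphi^J\equiv\nabla\widehat\varphi$. Using Lemma \ref{lem:rec}(b) in the first line, and \eqref{eq:st} and (S2) in the second, we get
\begin{align*}
\nabla\top\wedge(\Diamond\varphi)^J&\equiv\nabla\top\wedge\Diamond\nabla\widehat\varphi\equiv\nabla\Diamond\widehat\varphi,\\
\nabla\top\wedge(\del{\alpha}\psi)^J&\equiv\del{\nabla\widehat\alpha}(\nabla\top\wedge\psi^J)\equiv\del{\nabla\widehat\alpha}\nabla\psi^I\equiv\nabla\del{\widehat\alpha}\psi^I.\qedhere
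\end{align*}
\end{proof}

\begin{lem}[Translation Lemma]\label{lem:trans}
If \sG{} proves $\theta$, then $\vdash\mu\to\theta^I$ for every interpretation $I$ with domain formula $\mu$.
\end{lem}

\begin{proof}
We use induction on the \sG-proof, for all interpretations simultaneously. The definitions and \eqref{eq:st} give
\begin{equation}\label{eq:hat}
(\D\varphi)^I=\D\widehat\varphi,\qquad
\widehat{\On\alpha}\equiv\On\widehat\alpha,\qquad
(\ominus_\alpha\varphi)^I\equiv{\ominus_{\widehat\alpha}}\varphi^I,\qquad
\widehat{\ominus_\alpha\varphi}\equiv{\ominus_{\widehat\alpha}}\widehat\varphi .
\end{equation}

\noindent(a) The propositional axioms, modus ponens and the normality axioms are immediate. For Monotonicity, the inductive hypothesis gives $\vdash\widehat\varphi\to\widehat\psi$. This suffices for $\Diamond$ and for the first argument of the removal modality. For the second argument, use $\mu\wedge\del{\widehat\chi}\varphi^I\equiv\del{\widehat\chi}\widehat\varphi$.

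\medskip
\noindent(b) Under the assumption $\mu$, the translations of (D1)--(D3) follow from the same axioms for $\widehat\varphi,\widehat\psi$. The translation of (R1) is equivalent to $\St(\mu,p^I)$. By \eqref{eq:hat}, those of (R2) and (R3) are equivalent to (R2) for $\widehat\alpha,\varphi^I$ and to (R3) for $\widehat\alpha,\widehat\varphi$.

\medskip
\noindent(c) For (R4), put $\gamma={\ominus_{\widehat\alpha}}\widehat\beta$. By \eqref{eq:hat}, $\vdash\gamma\to\mu$. So \eqref{eq:st} gives
\[
\del{\gamma}\widehat\alpha\equiv\mu\wedge\del{\gamma}\alpha^I
\qquad\text{and}\qquad
\mu\wedge\del{\gamma}\neg\widehat\alpha\equiv\mu\wedge\del{\gamma}\neg\alpha^I,
\]
whence $\St(\gamma,\widehat\alpha)\equiv(\mu\to\St(\gamma,\alpha^I))$. The translated antecedent of (R4) therefore implies $\Un\,\St(\gamma,\widehat\alpha)$. Now (R4) for $\widehat\alpha,\widehat\beta,\varphi^I$ yields the translated consequent.

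\medskip
\noindent(d) Suppose that the last step is Gen, with fresh letter $q$. Form $J$ from $I$ and $q$ as in the Shift Lemma. The inductive hypothesis for $J$ gives
\[
\vdash\nabla\mu\wedge\sigma^J\to\Box\big(\nabla\mu\wedge(\On q)^J\to\chi^J\big)\wedge\big[-(\nabla\mu\wedge(\On q)^J\wedge\alpha^J)\big]\psi^J .
\]
Here $(\On q)^J=\nu\wedge\neg\D(\nabla\mu\wedge\nu)$, so $\On\nu$ implies both $(\On q)^J$ and $\nabla\top$. Moreover, (S1) gives $\nabla\top\to[-\nabla\top]\nabla\top$. Applying the Shift Lemma to $\sigma,\chi,\alpha,\psi$, none of which contains $q$, we obtain
\[
\vdash\nabla\widehat\sigma\to\Box\big(\On\nu\to\nabla(\mu\to\chi^I)\big)\wedge[-(\On\nu\wedge\nabla\widehat\alpha)]\nabla\psi^I .
\]
The Shift Rule gives $\vdash\widehat\sigma\to\Box(\mu\to\chi^I)\wedge[-\widehat\alpha]\psi^I$. This is equivalent to the required formula $\mu\to(\sigma\to\Box\chi\wedge[-\alpha]\psi)^I$.
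\end{proof}

If $\theta$ is valid, then \sG{} proves it by Proposition \ref{prop:G}. For the interpretation with $\mu=\top$ and $p^I=p$, we have $\theta^I\equiv\theta$. So \sP{} proves $\theta$ by the Translation Lemma. This completes the proof of Theorem \ref{thm:main}.

\section{Non-finite axiomatizability}\label{sec:nonfin}

To justify the Shift Rule, we passed from a model to a larger one. We now show that no finite system is complete if its rules can all be justified within a given model and its submodels.

\begin{defn}
A \emph{schema} is a formula that may contain schematic variables as additional atoms. Its \emph{instances} replace these uniformly by formulas, and it is \emph{valid} if all its instances are. A \emph{rule} consists of finitely many premise schemata and a conclusion schema. The \emph{depth} of a schema or rule is the greatest nesting depth of removal modalities in it.

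A formula holds \emph{throughout} $\M$ if it is true at every point of $\M-X$, for every finite $X$. A rule is \emph{model-sound} if, for each of its instances and each $\M$, the conclusion holds throughout $\M$ whenever the premises do.
\end{defn}

Modus ponens, Monotonicity, necessitation and replacement of equivalents are all model-sound. An axiom with variables for letters, such as (R1), or for Boolean formulas, amounts to a family of schemata of the same depth. The next theorem therefore covers such axioms as well.

\begin{thm}\label{thm:nonfin}
For all $d,k\geq1$, some valid formula of \MLSR{} is not derivable from the valid schemata of depth at most $d$ by model-sound rules of depth at most $d$ with at most $k$ schematic variables. In particular, no finite system of valid axiom schemata and model-sound rules is complete for \MLSR.
\end{thm}

As in the classical arguments for cylindric algebras \citep{Monk}, we construct a structure that refutes a validity but agrees with a real model on all small tests. The validity is a pigeonhole principle. Put $\varepsilon:=\neg p\wedge\Box\bot$ and
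\[
\delta_i:=\del{\varepsilon}^i\top\wedge\neg\del{\varepsilon}^{i+1}\top,
\qquad\quad
\gamma_n:=\Big(\bigwedge_{i=1}^n\del{p}\delta_i\Big)\to\del{p}^n\top .
\]
The formulas $\delta_i$ are pairwise incompatible. So the antecedent of $\gamma_n$ provides $n$ distinct $p$-points other than the current point, and $\gamma_n$ is valid.

\paragraph{Abstract structures.} An \emph{abstract structure} is a set of states with a valuation, a binary relation interpreting $\Diamond$, and a ternary relation $T$. A formula $\del{\alpha}\psi$ is true at $s$ if there is a triple $(s,t,u)\in T$ with $\alpha$ true at $t$ and $\psi$ true at $u$. An \emph{assignment} gives each schematic variable a set of states. A rule \emph{holds} in the structure if, under every assignment, its conclusion is true at all states whenever its premises are. Schemata count as rules without premises.

\paragraph{The model $\M_n$.} Let $n\geq4$. The model $\M_n$ consists of the following disjoint parts:
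\begin{itemize}
\item a set $A=\{a_1,\dots,a_n\}$ of dead ends;
\item for each $i$, a set $C_i$ of exactly $i$ points whose only successor is $a_i$;
\item for each two-element $e\subseteq A$, a countably infinite set $B_e$ of points with successor set $e$.
\end{itemize}
The letter $p$ is true exactly on $A$, and all other letters are false everywhere. After $a_i$ is removed, the $\varepsilon$-points are those of $C_i$, and removing them creates no new ones. So the antecedent of $\gamma_n$ holds at the points of each $B_e$.

Write $[X,s]$ for the isomorphism type of $(\M_n-X,s)$, where $X$ is finite. These types are the states of an abstract structure $\Q$ with the inherited valuation. Its binary relation consists of the pairs $([X,s],[X,t])$ where $s$ sees $t$, and $T$ consists of the triples $([X,s],[X,t],[X\cup\{t\},s])$ with $s\neq t$.

\begin{lem}\label{lem:real}
Every valid schema and every model-sound rule holds in $\Q$.
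\end{lem}

\begin{proof}
Fix the schema or rule, and an assignment. Let $Y=A\cup C_1\cup\dots\cup C_n$. Choose distinct letters $r_x$ for $x\in Y$ and $r_e$ for each pair $e$, different from $p$ and absent from the schema or rule. Obtain $\M^+$ from $\M_n$ by making them true exactly at $x$ and on $B_e$, respectively.

The type $[X,s]$ is determined by $X\cap Y$ and the new letter true at $s$. It is thus determined by the truth values at $(\M^+-X,s)$ of the finitely many formulas $\E r_x$, $r_x$ and $r_e$. Hence, for each schematic variable, some Boolean combination of these formulas is true at $(\M^+-X,s)$ exactly when $[X,s]$ lies in the assigned set. Substitute these combinations for the variables. By induction, each subschema is true at $[X,s]$ iff its instance is true at $(\M^+-X,s)$. The lemma follows.
\end{proof}

\paragraph{Shortening.} Divide $\Q$ into \emph{layers} $L_n,\dots,L_0$ according to the number $m=|A\setminus X|$. We call $L_n$ and $L_{n-1}$ the \emph{head}, and the other layers the \emph{tail}.

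Once two points of $A$ have been removed, the sets $C_i$ can no longer be detected. Indeed, every subset of $A\setminus X$ of size at most two is then the successor set of infinitely many points outside $A$. So the isomorphism type of $\M_n-X$ depends only on $m$. A tail layer $L_m$ has a state $(m,a)$ for the $p$-points, provided $m\geq1$, and a state $(m,j)$ for the other points with $j$ successors, where $0\leq j\leq\min(2,m)$. The state $(m,j)$ sees $(m,a)$ when $j\geq1$, and there are no other links. The $T$-triples starting in $L_m$ are the following, whenever all three states exist:
\[
\big((m,\kappa),(m,j),(m,\kappa)\big),\quad
\big((m,\kappa),(m,a),(m-1,\kappa)\big),\quad
\big((m,j),(m,a),(m-1,j-1)\big),
\]
with $\kappa\in\{a,0,1,2\}$ and $j\in\{0,1,2\}$. Call a tail layer \emph{regular} if $m\geq2$. The regular layers are copies of one four-state structure, and any two consecutive ones are connected in the same way.

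For $2\leq\ell\leq n-2$, let $\Q(\ell)$ consist of the head followed by $L_\ell,\dots,L_0$. Each triple from the head that ended in $(n-2,\kappa)$ now ends in $(\ell,\kappa)$. Thus $\Q(n-2)=\Q$.

\begin{fact}\label{fact:fail}
If $\ell+2<n$, then $\gamma_n$ fails at a state of $\Q(\ell)$.
\end{fact}

\begin{proof}
Take $[\varnothing,s]$ with $s$ in some $B_e$. The evaluation of the antecedent stays in the head, so the antecedent is true, as it is in $\Q$. Each $\del{p}$-step goes down one layer, and there are only $\ell+3\leq n$ layers. So $\del{p}^n\top$ is false.
\end{proof}

\begin{lem}[Shortening Lemma]\label{lem:short}
Let $d,k\geq1$.
\begin{itemize}
\item[\emph{(a)}] If $d+1\leq\ell\leq n-2$, every valid schema of depth at most $d$ holds in $\Q(\ell)$.
\item[\emph{(b)}] If $\ell=16^{kd}+d+1$ and $n=\ell+2+\ell!$, every model-sound rule of depth at most $d$ with at most $k$ schematic variables holds in $\Q(\ell)$.
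\end{itemize}
\end{lem}

\begin{proof}
The \emph{window} at a layer is the substructure formed by that layer and the next $d$ layers, or as many as there are. The truth value of a schema of depth at most $d$ at a state depends only on the window at its layer, together with the assignment on that window.

(a) Each window of $\Q(\ell)$ is isomorphic, layer by layer, to a window of $\Q$. This is clear for windows in the tail. A window at a head layer contains at most $d$ tail layers, and these are regular because $\ell\geq d+1$. So an assignment refuting a schema in $\Q(\ell)$ can be copied to one refuting it in $\Q$. Now apply Lemma \ref{lem:real}.

(b) Take an assignment on $\Q(\ell)$ that makes the premises true everywhere. Its restrictions to the regular layers, read downwards, form a word of length $\ell-1=16^{kd}+d$ over an alphabet of size $2^{4k}=16^k$. Some factor of length $d$ occurs at two different positions. So the word has the form $uvx$, where $v$ is nonempty, $|x|\geq d$, and $vx$ and $x$ have the same first $d$ symbols. By induction, all words $v^jx$ with $j\geq0$ have the same first $d$ symbols.

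Let $r=1+\ell!/|v|$. The word $uv^rx$ has length $n-3$, which is the number of regular layers of $\Q$. Use it as an assignment on those layers, and keep the given assignment on the head, $L_1$ and $L_0$. Each layer of $\Q$ is now a copy of a layer of $\Q(\ell)$, and each layer of $\Q(\ell)$ has at least one copy.

Corresponding layers have isomorphic windows, assignments included. For layers in $x$, and for $L_1$ and $L_0$, this is immediate. A window starting in the head, in $u$ or in a copy of $v$ extends at most $d$ layers beyond the end of $u$ or of that copy. There it reads a prefix of some $v^jx$, and this prefix does not depend on $j$.

It follows that the premises are true everywhere in $\Q$. By Lemma \ref{lem:real}, so is the conclusion. By the same correspondence, the conclusion is true everywhere in $\Q(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonfin}]
Choose $\ell$ and $n$ as in Lemma \ref{lem:short}(b). All the permitted axioms and rules hold in $\Q(\ell)$. An instance of a schema is evaluated by assigning to each variable the truth set of the formula substituted for it. So every derivable formula is true at all states of $\Q(\ell)$. By Fact \ref{fact:fail}, $\gamma_n$ is not derivable.
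\end{proof}

\begin{rem}
The standard modal rules hold in every abstract structure, so for them only part \emph{(a)} is needed. Taking $\ell=d+1$, we see that they do not derive $\gamma_{d+4}$ from the valid schemata of depth at most $d$.
\end{rem}

\section{Removing links}\label{sec:sab}

Sabotage modal logic adds to the basic modal language a unary modality $\blacklozenge$, with dual $\blacksquare$. The formula $\blacklozenge\varphi$ holds at a point if $\varphi$ holds there after the deletion of some link, anywhere in the model. The problem of axiomatizing this logic is raised in \citep{AvBG} and again in \citep[\S7]{BMZ}. We use the definitions of \S\ref{sec:nonfin}, with depth counting nested $\blacklozenge$'s and with $X$ ranging over finite sets of links. In abstract structures, $\blacklozenge$ is interpreted by a binary relation.

\begin{thm}
Theorem \ref{thm:nonfin} also holds for sabotage modal logic. In particular, that logic is not finitely axiomatizable over the standard modal rules.
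\end{thm}

\begin{proof}
\emph{The formula.} Put $\varepsilon':=\blacksquare\Diamond\top\wedge\Box\Box\bot$. In a model with at least one link, this says that the current point has at least two successors, all of them dead ends. For $1\leq i\leq n$, let $\delta'_i:=\Diamond(\varepsilon'\wedge p_i)\wedge\bigwedge_{j\neq i}\neg\Diamond(\varepsilon'\wedge p_j)$. We claim that, if $3h<n$, the formula
\begin{equation}\label{eq:sab}
\Big(\Box\blacklozenge\blacklozenge\Box\bot\wedge\neg\Diamond\varepsilon'\wedge\bigwedge_{i=1}^n\blacklozenge\delta'_i\Big)\to\blacksquare^{h}\Diamond\Diamond\Diamond\top
\end{equation}
is valid. Suppose that the antecedent holds at $s$. As the $\delta'_i$ are pairwise incompatible, there are distinct links $e_1,\dots,e_n$ and successors $c_1,\dots,c_n$ of $s$ such that $\varepsilon'$ holds at $c_i$ after deleting $e_i$, but not before. By the first conjunct, $c_i$ has at most two successors, so $e_i$ does not start at $c_i$. Hence $e_i$ starts at a successor $x_i$ of $c_i$, and it is the only link starting at any successor of $c_i$. In particular, the $c_i$ are distinct. The $n$ paths $(s,c_i),(c_i,x_i),e_i$ thus differ pairwise in each of their three positions. A link lies on at most three of them, so one of them survives any $h$ deletions.

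\medskip
\noindent\emph{The model.} Take points $a_0,\dots,a_n$, with a loop at each of $a_1,\dots,a_n$ and no other outgoing links. For $1\le i\le n$, call a set $S\subseteq\{a_0,\dots,a_n\}$ \emph{$i$-permitted} if $|S|\leq2$ and $S$ is not a pair $\{a_0,a_j\}$ with $j\notin\{0,i\}$. For each $i$ and each $i$-permitted $S$, add infinitely many \emph{middle points} with successor set $S$. These are the points satisfying $p_i$, and all other letters are false everywhere. Finally, add a root that sees exactly the middle points. The antecedent of \eqref{eq:sab} holds at the root, as deleting the loop at $a_i$ makes $\delta'_i$ true.

\medskip
\noindent\emph{The quotient.} Classify the pairs $(X,s)$ as follows. If $s$ is not the root, record its \emph{shape}, the isomorphism type of the pointed submodel it generates after $X$ is deleted. If $s$ is the root, record the set of deleted loops when there is at most one, and the number $m$ of surviving loops otherwise. There are finitely many classes.

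This classification is a bisimulation for both modalities. A shape determines the shapes of its successors, and also the shapes obtainable by one deletion, since a link outside the generated submodel is always available. At the root, the set of successor shapes depends only on the deleted loops. This is because the $i$-permitted sets are closed under subsets and each is represented infinitely often. If at least two loops have been deleted, these shapes are, for every $p_i$, those with $j$ looped successors and $j'$ dead-end successors, where $j+j'\leq2$ and $j\leq m$. Deleting a loop lowers $m$ by one, and any other deletion preserves the class of the root.

Let $\Q$ be the quotient structure. Add fresh letters $r$ for the root and $r_i$ for each $a_i$. Then every class is defined by a Boolean combination of $r$, the $p_i$, and the formulas $\Diamond^jr_i$ with $0\leq j\leq3$. So the proof of Lemma \ref{lem:real} applies to $\Q$.

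The root classes form layers $L_n,\dots,L_0$. Each tail layer has one state, and those with $m\geq2$ see the same shapes. Define $\Q(\ell)$ as before, retaining all shapes. The set of shapes is closed under both relations. Include it in every window, and leave the assignment on it unchanged when passing from $\Q(\ell)$ to $\Q$. The proof of the Shortening Lemma then applies word for word.

Take $\ell$ and $n$ as in part (b) of that lemma, and let $h=\ell+2$, so that $3h<n$. At the top state of $\Q(\ell)$, the antecedent of \eqref{eq:sab} remains true, since it involves only the head and the shapes. But $h$ deletions lead to $L_0$, where $\Diamond\Diamond\Diamond\top$ is false. So \eqref{eq:sab} is valid and not derivable.
\end{proof}

\section{Conclusion and further directions}

The logic of stepwise removal has a finite axiomatization without nominals, announcements or freshness conditions. One rule beyond the standard modal ones suffices, and every finite complete system of orthodox rules contains one that is not model-sound. We end with three questions that our proofs leave open.

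\medskip
\noindent\textbf{A simpler rule.} The rule that infers $\varphi$ from $[-\top]\varphi$ also preserves validity, because every model has a one-point extension. Could it replace the Shift Rule, given finitely many further axioms?

\medskip
\noindent\textbf{Few variables.} Theorem \ref{thm:nonfin} forces axioms of unbounded depth over the standard rules. Must they also contain unboundedly many letters and schematic variables?

\medskip
\noindent\textbf{Orthodox rules for sabotage.} Padding adds two points but may add infinitely many links, so the sabotage modality cannot undo it. We do not know whether sabotage logic has a finite axiomatization with orthodox rules.

\end{document}
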